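\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{A Short Proof for Geometric Routing in\\ Geometric Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric routing passes a message to whichever neighbor lies closest to the target. Chiu, Kaufmann, Lakis and Schaller recently analyzed this rule in Geometric Inhomogeneous Random Graphs (GIRGs) with weight exponent $\tau\in(2,3)$ and decay parameter $\alpha>\tau-1$. They showed that the message arrives with constant probability, and that the main part of its path has at most $\frac{2+o(1)}{\abs{\log(\tau-2)}}\log\log n$ hops. We give a short, self-contained proof of both results. Instead of exposing the graph layer by layer, we insert one extra vertex and ask whether it diverts the message. The Mecke equation then takes care of the dependence between hops, and a single local estimate covers both phases of the trajectory. The length bound that we obtain holds for the entire path, with probability $1-o(1)$.
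\end{abstract}

\section{Introduction}

Milgram's letter experiment~\cite{M67} suggested that people can find short chains of acquaintances from local knowledge alone, and Kleinberg~\cite{K00} turned this into a question about routing in random graphs. For scale-free networks, a natural setting is that of \emph{Geometric Inhomogeneous Random Graphs} (GIRGs)~\cite{BKL19}, where each vertex has a position and a power-law weight. Bringmann, Keusch, Lengler, Maus and Molla~\cite{BKLMM22} analyzed \emph{greedy routing} in this model. That protocol picks the neighbor $v$ with the largest value of $\varphi(v)=w_v/\norm{x_v-x_t}^d$, where $t$ is the target, so it has to know the weights.

\emph{Geometric routing} uses positions only, and picks the neighbor closest to $t$. Chiu, Kaufmann, Lakis and Schaller~\cite{CKLS26} proved that for $2<\tau<3$ and $\alpha>\tau-1$ it has the same guarantees as greedy routing:
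\begin{itemize}
\item The message is delivered with probability bounded away from zero.
\item The main part of the path, which leads from a vertex of large constant weight to within constant distance of $t$, has at most $\frac{2+o(1)}{\abs{\log(\tau-2)}}\log\log n$ hops.
\end{itemize}

The difficulty is that the hops are dependent. Each hop reveals that certain vertices are absent, and a later hop may need exactly those vertices. Chiu et al.\ deal with this by cutting the graph into weight layers and distance layers, and by studying the path induced on each initial union of layers.

\paragraph*{Our contributions}
We prove the same results by a shorter argument, built on two ideas.
\begin{enumerate}
\item \textbf{Inserting one vertex.} If some hop falls short, then there are many places where an extra vertex would capture the message. By the Mecke equation, the expected measure of such places equals the expected number of vertices that the message really visits. Discount each vertex by a small power of its weight. Until the first hop goes wrong, the discounted count of heavy vertices is bounded by a small geometric series. Hence a hop is unlikely to fall short.
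\item \textbf{One estimate for both phases.} We describe a hop by the fraction of the remaining distance that it covers. The same two integrals then handle the ascent to the heavy vertices, the descent to the target, and the transition between them, for finite and infinite $\alpha$ alike.
\end{enumerate}
The layers of~\cite{CKLS26}, their two error scales and the exceptional transition layer are no longer needed, and one local lemma takes the place of five. We use no concentration inequality. The only outside results are the Mecke equation and the marking theorem for Poisson processes.

\subsection{Related Works}

\paragraph*{Routing in GIRGs}
The two-phase trajectory of geometric routing appears in the mean-field study of Bogu\~n\'a and Krioukov~\cite{BK09} and was made rigorous in~\cite{CKLS26}, by adapting the layer technique of~\cite{BKLMM22}. We know of no other proof. From~\cite{CKLS26} we keep the division into start, main part and end, and the plan of counting good and bad neighbors. Our Lemma~\ref{lem:neighbors} merges their neighborhood computations, and the condition $\alpha>\tau-1$ plays the same role as it does there. The use of $\varphi$ to measure progress in the second phase comes from~\cite{BKLMM22}.

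\paragraph*{Navigation on Poisson processes}
Bordenave~\cite{B08} studied the same routing rule in a Poisson small-world graph without weights. He described the unexplored vertices as a thinned Poisson process and constructed regeneration times. A simple form of this thinning appears in our proof of Lemma~\ref{lem:start}.

\paragraph*{Counting by insertion}
It is a classical idea to compare the points that define a random structure with the points whose insertion would change it. It underlies Efron's identity for random convex hulls~\cite{E65} and the sampling lemma of G\"artner and Welzl~\cite{GW01}. We apply a discounted version of it to the routing path, stopped at its first bad hop.

\section{Preliminaries}

\subsection{Geometric Inhomogeneous Random Graphs (GIRGs)}

We use the model of~\cite{CKLS26}, with fixed parameters $d\in\mathbb N$, $\tau\in(2,3)$ and $\alpha\in(\tau-1,\infty]$.

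\emph{Geometric space:} Let $\mathcal X$ be the $d$-dimensional torus of side length $n^{1/d}$, with the distance $\norm{\cdot}$ induced by the maximum norm. No distance exceeds $n^{1/d}/2$, and a ball of radius $h\le n^{1/d}/2$ has volume $(2h)^d$.

\emph{Vertices and weights:} A \emph{point} $u=(x_u,w_u)\in\mathcal X\times[1,\infty)$ consists of a position and a weight. Let $f(w)=\Theta(w^{-\tau})$ be a probability density on $[1,\infty)$, and let $\Pi$ be a Poisson process of points with intensity $\mu(du)=dx_u\,f(w_u)\,dw_u$. The vertices are the points of $\Pi$, a source $s$ and a target $t$. Here $s$ and $t$ are arbitrary points with $x_s\ne x_t$, and they may depend on $n$.

\emph{Edges:} Given the vertices, each edge $uv$ is present independently with a probability $p_{uv}$ that is a function of the two points. Write $\kappa_{uv}=w_uw_v/\norm{x_u-x_v}^d$. For $\alpha<\infty$ we have $p_{uv}=\Theta(\min\{1,\kappa_{uv}^\alpha\})$. For $\alpha=\infty$ there are constants $0<c_1\le c_2$ such that $p_{uv}=\Theta(1)$ if $\kappa_{uv}\ge1/c_1$, and $p_{uv}=0$ if $\kappa_{uv}<1/c_2$.

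\subsection{Properties of GIRGs}

Put $a=\min\{\alpha,2\}$, so that $a>\tau-1>1$. We need only two facts about the edge probabilities. Both hold for finite and infinite $\alpha$, with some constant $c\in(0,1]$:
\begin{align}
p_{uv}&\ge c\qquad\text{whenever }\norm{x_u-x_v}^d\le c\,w_uw_v,\label{eq:lower}\\
p_{uv}&=O(\kappa_{uv}^{\,a}).\label{eq:upper}
\end{align}
From \eqref{eq:upper} and $p_{uv}\le1$ we get $\int p_{uv}\,dx_u=O(w_uw_v)$. The weights have finite mean, so the number of neighbors in $\Pi$ of a fixed point $v$ is a Poisson variable with mean
\begin{equation}\label{eq:degree}
\int p_{uv}\,\mu(du)=O(w_v).
\end{equation}

Throughout, $G$ denotes the graph on $\Pi\cup\{s\}$, \emph{without the target}. For a point $u$, the graph $G+u$ is obtained by adding $u$ and joining it to each vertex $v$ independently with probability $p_{uv}$. The full GIRG is thus $G+t$.

\begin{lemma}[Mecke equation]\label{lem:mecke}
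For every measurable function $F\ge0$,
\[
\EE\sum_{u\in\Pi}F(u,G)=\int\EE\,F(u,G+u)\,\mu(du).
\]
\end{lemma}

This is \cite[Theorem~4.1]{LP17}, applied to $F$ averaged over the edges. See also \cite[Section~3]{CL25}.

\subsection{Geometric Routing}

Let $D_v=\norm{x_v-x_t}$. From a vertex $v$, the protocol moves to the neighbor $u$ with the smallest $D_u$, provided that $D_u<D_v$. If there is no such neighbor, it stops. Ties have probability zero, and we ignore them. The rule makes sense in any graph $H$ containing $s$, and we write $P(H)$ for the path that it produces from $s$. We call $P(G+t)$ the \emph{geometric path}. The routing \emph{succeeds} if this path ends at $t$.

We will mostly work with $P=P(G)=(v_0,\dots,v_\ell)$, where $v_0=s$. For $v$ on $P$, let $v^+$ be its successor, with the convention $v_\ell^+=v_\ell$. We say that an inserted point $u$ \emph{intercepts $P$ at $v$} if $u$ is adjacent to $v$ in $G+u$ and $D_u<D_{v^+}$. This is exactly the condition under which $u$ changes the decision made at $v$, so we have the following.

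\begin{observation}\label{obs:intercept}
If $u$ does not intercept $P$, then $P(G+u)=P$. Otherwise $P(G+u)$ begins with $(v_0,\dots,v_k,u)$, where $v_k$ is the first vertex at which $u$ intercepts $P$.
\end{observation}

In particular, the geometric path follows $P$ until it meets a neighbor of $t$, and then moves to $t$. It has at most $\ell+1$ hops, and it ends at $v_\ell$ or at $t$.

\section{Results}

\subsection{Geometric routing in GIRGs}

The following theorems hold for all $2<\tau<3$ and $\tau-1<\alpha\le\infty$. They are uniform in the positions and weights of $s$ and $t$, so they also hold when these are chosen at random. As usual, a.a.s.\ means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
The probability that the geometric path ends at $t$ is $\Omega(1)$.
\end{theorem}

\begin{theorem}\label{thm:length}
Fix large enough constants $w_0$ and $D_0$, put $M=\min\{w_0,D_0\}$, and let $f_0(n)\to\infty$ arbitrarily slowly.
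\begin{enumerate}[(i)]
\item With probability $1-O(M^{-\Omega(1)})$ the following holds: if the geometric path visits a vertex of weight at least $w_0$, then it ends within distance $D_0$ of $t$.
\item If $D_s\ge D_0$, then a.a.s.\ the number of hops of the entire geometric path is at most
\begin{equation}\label{eq:length}
\frac{1+o(1)}{\abs{\log(\tau-2)}}\Big(\log\log_{w_0}(D_s^d)+\log\log_{D_0}(D_s)\Big)+O(f_0(n)).
\end{equation}
Whatever the value of $D_s$, it is a.a.s.\ at most $\frac{2+o(1)}{\abs{\log(\tau-2)}}\log\log n$. Both bounds also hold a.a.s.\ conditioned on success.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the main theorem of~\cite{CKLS26}. The two parts of Theorem~\ref{thm:length} together give their bound on the main part of the routing, with the error probability of their trajectory lemma. Part (ii) also counts the hops before and after the main part. Its second bound agrees with the average distance in the giant component~\cite{BKL25}, which is the comparison behind the stretch of $1+o(1)$ in~\cite{CKLS26}.

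\subsection{Typical Trajectory}

The central quantity is
\[
\psi_v=D_v^d/w_v=1/\varphi(v),
\]
which is roughly the weight that a vertex next to $t$ needs in order to be adjacent to $v$. The rest of this subsection is motivation, and the proofs do not rely on it.

To cover a fraction $\theta$ of its distance to $t$, the vertex $v$ needs a neighbor of weight about $m=\theta^d\psi_v$. The positions available to such a neighbor have volume about $(\theta(1-\theta)D_v)^d$. The expected number of candidates is therefore about
\[
(\theta(1-\theta)D_v)^d\,m^{1-\tau}=(1-\theta)^d\,w_v\,m^{2-\tau},
\]
and we expect the next vertex $u$ at the value of $\theta$ for which this is of order one.

\paragraph*{First phase: the weight grows.} If $\theta$ is small, then $w_u\approx m\approx w_v^{1/(\tau-2)}$.

\paragraph*{Second phase: $\psi$ shrinks.} If $\theta$ is close to $1$, then $w_u\approx\psi_v$ and $D_u^d\approx\psi_v^{\tau-1}$, so $\psi_u\approx\psi_v^{\tau-2}$. This is true from the very first hop of the phase. By tracking $\psi$ instead of the distance, we avoid the preparation step of~\cite{CKLS26}.

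\subsection{Proof Overview}

We now state four lemmata and deduce the theorems from them. The lemmata are proved in full in Appendices~\ref{app:neighbors} and~\ref{app:insertion}.

\subsubsection{Formalizing the Trajectory: The Insertion Technique}\label{sec:trajectory}

Fix $b\in(\tau-2,1)$, and choose constants $\eps,\eta>0$ with
\begin{equation}\label{eq:parameters}
\tau-2+2\eps<b<1-\eps,\qquad \eta=\tfrac12(a+1-\tau)\,\eps<\eps.
\end{equation}
Let $K$ be any number that is large enough in terms of these constants and the model parameters. Hidden constants in the lemmata do not depend on $K$, $n$, $s$ or $t$.

A point $v$ is \emph{heavy} if $w_v\ge K$, and \emph{light} otherwise. It is \emph{near} if $\psi_v<K$. A hop from $v$ to a point $u$ with $D_u<D_v$ is \emph{good} if at least one of the following holds:
\begin{align}
&w_v<\psi_v\quad\text{and}\quad w_u\ge w_v^{1/b},\tag{G1}\label{eq:G1}\\
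&\psi_u\le\psi_v^{\,b}\le w_u.\tag{G2}\label{eq:G2}
\end{align}

The \emph{run} $R$ is the longest subpath of $P$ that starts at the first heavy vertex of $P$, makes only good hops, and contains no near vertex. It is empty if $P$ has no heavy vertex, or if the first heavy vertex is near. The run \emph{breaks} if it is nonempty and its last vertex is not followed on $P$ by a good hop. Thus, if $P$ has a heavy vertex and the run does not break, then $P$ begins with
\begin{equation}\label{eq:shape}
\text{zero or more light vertices,}\quad\text{then the run,}\quad\text{then a near vertex.}
\end{equation}

\begin{lemma}[Trajectory lemma]\label{lem:trajectory}
Let $\Lambda=\log\log(D_s+3)$.
\begin{enumerate}[(i)]
\item Deterministically, the run has at most $1+2\Lambda/\abs{\log b}$ vertices, all of them are heavy, and
\[
\sum_{v\in R}\big(w_v^{-\eta}+\psi_v^{-\eta}\big)=O(K^{-\eta}).
\]
\item The run breaks with probability $O(K^{-\eta})$.
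\end{enumerate}
\end{lemma}

The next two lemmata control the path before and after the run. The first is needed only for the length of the entire path.

\begin{lemma}[Light vertices]\label{lem:start}
The expected number of light vertices on $P$ is at most $e^{O(K)}$.
\end{lemma}

\begin{lemma}[Near vertices]\label{lem:end}
For $\rho>0$, let $\mathcal N_\rho$ be the event that some near vertex $v$ of $P$ has $D_{v^+}>\rho$. Then, uniformly in $\rho$,
\[
\PP[\mathcal N_\rho]\le O(K^{\tau-1}\rho^{-d})\cdot\PP[D_{v_\ell}\le\rho].
\]
\end{lemma}

\subsubsection{Where to Expect Neighbors}\label{sec:neighbors}

The trajectory lemma rests on one estimate about a fixed point $v$. It provides a ball around $t$ in which $v$ expects enough heavy neighbors, even after discounting, but few neighbors that would give a hop that is not good.

\begin{lemma}[Neighborhoods in both phases]\label{lem:neighbors}
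For every heavy point $v$ that is not near, there is a radius $r_v<D_v$ such that the sets
\begin{align*}
W(v)&=\{u: D_u\le r_v\text{ and $u$ is heavy}\},\\
B(v)&=\{u: D_u\le r_v\text{ and the hop from $v$ to $u$ is not good}\}
\end{align*}
satisfy, uniformly in $v$,
\[
\textup{(i)}\ \int_{W(v)}w_u^{-\eta}\,p_{uv}\,\mu(du)=\Omega(1),
\qquad
\textup{(ii)}\ \int_{B(v)}p_{uv}\,\mu(du)=O\big(w_v^{-\eta}+\psi_v^{-\eta}\big).
\]
\end{lemma}

\subsubsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:length}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=(\tau-1)/2$. We first show that, for one of two constant values of $K$, the path $P$ contains a near vertex with probability $\Omega(1)$.

\step{Main part:} By \eqref{eq:shape} and Lemma~\ref{lem:trajectory}(ii), the path from any heavy source contains a near vertex, except with probability $O(K^{-\eta})$. Choose a constant $K_1$ for which this error is at most $1/2$. If $w_s\ge K_1$, we take $K=K_1$.

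\step{Start phase:} Suppose that $w_s<K_1$. By \eqref{eq:degree}, there is a constant $q>0$ such that $s$ is isolated in $G$ with probability at least $q$. Choose a constant $K\ge1/c$ for which the error above is at most $q/2$. If $s$ is near, there is nothing to show. Otherwise $D_s\ge1$, so the set $U$ of heavy points $u$ with $0<D_u<D_s$ and $\norm{x_u-x_s}\le1$ has $\mu(U)=\Omega(K^{1-\tau})$.

Fix $u\in U$ and consider $G+u$. The path started at $u$ does not depend on $s$, because $D_u<D_s$. So with probability at least $q-q/2$, this path contains a near vertex and $s$ has no neighbor in $\Pi$. Independently, the edge $su$ is present with probability at least $c$, by \eqref{eq:lower}. When all this happens, $u$ is the only neighbor of $s$, and $P(G+u)$ contains a near vertex. At most one vertex can be the only neighbor of $s$, so Lemma~\ref{lem:mecke} gives
\[
\PP[P\text{ contains a near vertex}]\ge\mu(U)\,cq/2=\Omega(1).
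\]

\step{End phase:} Let $\rho=c^{1/d}$. If $P$ contains a near vertex, then $\mathcal N_\rho$ occurs or $D_{v_\ell}\le\rho$. Since $K$ and $\rho$ are constants, Lemma~\ref{lem:end} yields $\PP[D_{v_\ell}\le\rho]=\Omega(1)$. Given any $G$ with $D_{v_\ell}\le\rho$, the target is adjacent to $v_\ell$ with probability at least $c$, by \eqref{eq:lower}. In that case the routing succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $\rho=K^{2/d}$, and let $\mathcal E$ be the event that the run does not break and $\mathcal N_\rho$ does not occur. By Lemmata~\ref{lem:trajectory} and~\ref{lem:end},
\[
\PP[\mathcal E]=1-O(K^{-\eta}+K^{\tau-3}).
\]
Suppose that $\mathcal E$ holds and $P$ has a heavy vertex. Then $P$ begins as in \eqref{eq:shape}, all later vertices are within distance $\rho$ of $t$, and $D_{v_\ell}\le\rho$. Taking $b=(\tau-1)/2$ and $K=\sqrt M$ proves (i), since then $K\le w_0$ and $\rho\le D_0$.

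For (ii), let $b$ and $K$ be arbitrary again. Let $Y$ be the number of light vertices on $P$ plus the number of points of $\Pi$ within distance $\rho$ of $t$. Lemma~\ref{lem:start} gives $\EE Y\le e^{O(K)}$. On $\mathcal E$, the path $P$ has at most $Y+\abs{R}+1$ vertices. By Lemma~\ref{lem:trajectory}(i) and Markov's inequality,
\[
\PP\Big[\ell+1>\frac{2\Lambda}{\abs{\log b}}+2+f_0(n)\Big]\le O(K^{-\eta}+K^{\tau-3})+\frac{e^{O(K)}}{f_0(n)}.
\]
The left side does not involve $K$. Letting $n\to\infty$ and then $K\to\infty$ shows that it tends to $0$, uniformly in $s$ and $t$. This holds for every fixed $b$, and hence also when $b=b(n)$ decreases to $\tau-2$ slowly enough. So a.a.s.\ the geometric path has at most
\[
\frac{2+o(1)}{\abs{\log(\tau-2)}}\,\Lambda+2+f_0(n)
\]
hops. For $D_s\ge D_0$, both double logarithms in \eqref{eq:length} differ from $\Lambda$ by at most a constant, which proves \eqref{eq:length}. The second bound follows from $D_s\le n^{1/d}$, on choosing $f_0(n)=o(\log\log n)$. Finally, by Theorem~\ref{thm:main}, conditioning on success increases the error probabilities by at most a constant factor.
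\end{proof}

\appendix

\section{Proof for Section~\ref{sec:neighbors}}\label{app:neighbors}

\begin{proof}[Proof of Lemma~\ref{lem:neighbors}]
Write $\beta=\tau-2+\eta$. By \eqref{eq:parameters} we have $\beta+\eps<b$, and hence also $\beta<b(1-\eps)$. Let $\theta\in(0,1)$ solve
\[
(1-\theta)^d\,w_v=(\theta^d\psi_v)^{\beta}.
\]
There is exactly one solution, because the left side decreases to $0$ and the right side increases from $0$. Put
\[
m=\theta^d\psi_v,\qquad r_v=(1-\theta)D_v,\qquad h=\theta(1-\theta)D_v.
\]
Since $D_v^d=w_v\psi_v$, we have
\begin{equation}\label{eq:identities}
(\theta D_v)^d=m\,w_v,\qquad r_v^d=\psi_v\,m^{\beta},\qquad h^d=m^{1+\beta}=m^{\tau-1+\eta}.
\end{equation}

\step{The two phases:} We claim that the hop from $v$ to $u$ is good whenever $D_u\le r_v$ and $w_u\ge m^{1-\eps}$. Recall that $w_v,\psi_v\ge K$ and that $K$ is large.
\begin{itemize}
\item If $\theta<1/2$, then $m\ge(2^{-d}w_v)^{1/\beta}$. As $(1-\eps)/\beta>1/b$, this gives $w_u\ge m^{1-\eps}\ge w_v^{1/b}$. It also gives $\psi_v\ge m>w_v$, so \eqref{eq:G1} holds.
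\item If $\theta\ge1/2$, then $2^{-d}\psi_v\le m\le\psi_v$. Hence $w_u\ge2^{-d}\psi_v^{1-\eps}\ge\psi_v^b$ and $\psi_u\le r_v^d/m^{1-\eps}\le2^d\psi_v^{\beta+\eps}\le\psi_v^b$, so \eqref{eq:G2} holds.
\end{itemize}
In both cases we also obtain
\begin{equation}\label{eq:m}
m\ge2^{-d}\min\{w_v,\psi_v\}\ge2^{-d}K.
\end{equation}

\step{Heavy neighbors:} On a shortest segment from $x_v$ to $x_t$, take the position at distance $r_v-h$ from $x_t$, and let $Q$ be the ball of radius $h$ around it. All of $Q$ lies within distance $r_v$ of $x_t$, and within distance $\theta D_v+2h\le3\theta D_v$ of $x_v$. Suppose that $x_u\in Q$ and $w_u\ge3^dm/c$. Then $u\in W(v)$ by \eqref{eq:m}, and $p_{uv}\ge c$ by \eqref{eq:lower} and \eqref{eq:identities}. The integral in (i) is therefore at least
\[
c\,(2h)^d\int_{3^dm/c}^{\infty}w^{-\eta}f(w)\,dw=\Omega\big(h^d\,m^{1-\tau-\eta}\big)=\Omega(1).
\]

\step{Bad neighbors:} Every $u\in B(v)$ has $w_u<m^{1-\eps}$ by the claim above. By \eqref{eq:upper} and \eqref{eq:identities},
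\[
p_{uv}=O\big((w_u/m)^a\,g(x_u)\big),\qquad\text{where }\ g(x)=\Big(\frac{\theta D_v}{\norm{x-x_v}}\Big)^{da}.
\]
On the ball of radius $r_v$ around $x_t$ we have $\norm{x-x_v}\ge\theta D_v$. The integral of $g$ over this ball is $O(r_v^d)$ because $g\le1$, and it is $O((\theta D_v)^d)$ because $a>1$. Since $\min\{r_v,\theta D_v\}\le2h$, it is $O(h^d)$. Using $a>\tau-1$, we find that the integral in (ii) is at most
\[
O(h^d)\int_0^{m^{1-\eps}}(w/m)^a\,w^{-\tau}\,dw
=O\big(h^d\,m^{1-\tau-\eps(a+1-\tau)}\big)=O(m^{\eta-2\eta})=O(m^{-\eta}).
\]
By \eqref{eq:m}, this is $O(w_v^{-\eta}+\psi_v^{-\eta})$.
\end{proof}

\section{The Full Insertion Argument for Section~\ref{sec:trajectory}}\label{app:insertion}

\subsection{Trajectory lemma for the main part}

\begin{proof}[Proof of Lemma~\ref{lem:trajectory}(i)]
Assume that $R$ is nonempty. Its first vertex is heavy. A hop within $R$ from a heavy vertex $v$ to $u$ gives $w_u\ge w_v$ under \eqref{eq:G1}, and $w_u\ge\psi_u\ge K$ under \eqref{eq:G2}. So every $v\in R$ is heavy. As $w_v\psi_v=D_v^d$, both $w_v$ and $\psi_v$ lie in $[K,D_s^d]$.

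A hop satisfying \eqref{eq:G2} ends at a vertex with $w_u\ge\psi_u$, so the next hop cannot satisfy \eqref{eq:G1}. Hence $R$ consists of $i\ge0$ hops satisfying \eqref{eq:G1}, followed by $j\ge0$ hops satisfying \eqref{eq:G2}. Each of the former multiplies $\log w$ by at least $1/b$, and each of the latter multiplies $\log\psi$ by at most $b$. For $K\ge e^d$ it follows that
\[
i,j\le\frac{\log\log_K(D_s^d)}{\abs{\log b}}\le\frac{\Lambda}{\abs{\log b}}.
\]

For $K^{1-b}\ge2$, each of the first $i$ hops at least doubles $w$, and therefore at least halves $\psi$. Each of the last $j$ hops at least halves $\psi$, and ends at a vertex with $w\ge\psi$. Thus $\sum_{v\in R}(w_v^{-\eta}+\psi_v^{-\eta})\le3K^{-\eta}\sum_{k\ge0}2^{-k\eta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trajectory}(ii)]
Whether a vertex belongs to the run depends only on the path up to that vertex. So Observation~\ref{obs:intercept} has the following consequence.
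\begin{quote}
$(*)$ If $u$ first intercepts $P$ at $v$, then $v$ is in the run of $G+u$ if and only if it is in the run of $G$.
\end{quote}
If the run is nonempty, let $z$ be its last vertex. By part (i), Lemma~\ref{lem:neighbors} applies to all vertices of the run. We split the event that the run breaks into $\mathcal B$, where $D_{z^+}\le r_z$, and $\mathcal S$, where $D_{z^+}>r_z$. The case that $P$ stops at $z$ belongs to $\mathcal S$.

\step{The hop leads to a bad neighbor:} On $\mathcal B$, the path hops from a vertex $v$ of the run to a vertex $u\in\Pi\cap B(v)$. We count such vertices $u$ with Lemma~\ref{lem:mecke}. By $(*)$, an inserted point $u$ can play this role in $G+u$ only if it is adjacent to some $v$ in the run of $G$ with $u\in B(v)$. Lemma~\ref{lem:neighbors}(ii) and part (i) now give
\[
\PP[\mathcal B]\le\EE\sum_{v\in R}\int_{B(v)}p_{uv}\,\mu(du)=O(K^{-\eta}).
\]

\step{The hop falls short:} Call a vertex \emph{reached} if it is the first heavy vertex of the path, or if it is heavy and directly follows a vertex of the run. At most one reached vertex lies outside the run. So by part (i), deterministically,
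\[
Z:=\sum_{u\in\Pi\text{ reached}}w_u^{-\eta}=O(K^{-\eta}).
\]

Now fix a graph $G$ in $\mathcal S$ and insert a point $u\in W(z)$. With probability $p_{uz}$ it is adjacent to $z$. It then intercepts $P$ at $z$, because $D_u\le r_z<D_{z^+}$. Let $v$ be the first vertex at which it intercepts $P$, so that $v$ is $z$ or an earlier vertex. If $v$ comes before the run, then $u$ is the first heavy vertex of $P(G+u)$. Otherwise $v\in R$, and by $(*)$ the point $u$ directly follows a vertex of the run of $G+u$. In either case, $u$ is reached in $G+u$. Hence, by Lemma~\ref{lem:mecke} and Lemma~\ref{lem:neighbors}(i),
\begin{align*}
\EE Z&=\int w_u^{-\eta}\,\PP[u\text{ is reached in }G+u]\,\mu(du)\\
&\ge\EE\Big[\mathbf 1_{\mathcal S}\int_{W(z)}w_u^{-\eta}\,p_{uz}\,\mu(du)\Big]=\Omega\big(\PP[\mathcal S]\big).
\end{align*}
Therefore $\PP[\mathcal S]=O(K^{-\eta})$ as well.
\end{proof}

\subsection{The start and end phases}

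\begin{proof}[Proof of Lemma~\ref{lem:start}]
We show that each light vertex on the path has a fair chance of being the last one. Fix a light point $u$ with $D_u<D_s$. Condition on the subgraph $H$ of $G+u$ induced by the vertices at distance at least $D_u$ from $t$, and call the other vertices \emph{inner}. The point $u$ lies on $P(G+u)$ if and only if $P(H)$ ends at $u$ and no earlier vertex of $P(H)$ has an inner neighbor. It is the last vertex of $P(G+u)$ if, in addition, $u$ has no inner neighbor.

Suppose that $P(H)$ ends at $u$. Given $H$, the inner vertices form a Poisson process with intensity $\mu$. Consider those adjacent to some earlier vertex of $P(H)$, and those adjacent to $u$ but to no earlier vertex. By the marking theorem~\cite[Chapter~5]{LP17}, sorting the points of a Poisson process independently into classes yields independent Poisson processes. So these two sets are independent, and by \eqref{eq:degree} the second is empty with probability at least $e^{-O(K)}$. Averaging over $H$, we get
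\[
\PP[u\text{ lies on }P(G+u)]\le e^{O(K)}\,\PP[u\text{ is the last vertex of }P(G+u)].
\]
Integrate over $u$ and apply Lemma~\ref{lem:mecke} on both sides. Since $P$ has only one last vertex, it contains in expectation at most $e^{O(K)}$ light points of $\Pi$. The source adds at most one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
We may assume that $\rho<D_s$, as otherwise $\mathcal N_\rho$ is impossible. Let $U$ be the set of points $u$ with $D_u\le\rho$ and $w_u\ge2^dK/c$, so that $\mu(U)=\Omega(\rho^dK^{1-\tau})$.

Fix a graph $G$ in $\mathcal N_\rho$, and a near vertex $v$ of $P$ with $D_v\ge D_{v^+}>\rho$. Every $u\in U$ satisfies
\[
\norm{x_u-x_v}^d\le(2D_v)^d\le2^dKw_v\le c\,w_uw_v.
\]
By \eqref{eq:lower}, an inserted point $u\in U$ is therefore adjacent to $v$ with probability at least $c$. It then intercepts $P$ at $v$, and by Observation~\ref{obs:intercept} it is the first vertex of $P(G+u)$ within distance $\rho$ of $t$. The path $P$ has exactly one such first vertex if $D_{v_\ell}\le\rho$, and none otherwise. So Lemma~\ref{lem:mecke} gives
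\[
\PP[D_{v_\ell}\le\rho]\ge c\,\mu(U)\,\PP[\mathcal N_\rho].\qedhere
\]
\end{proof}

\end{document}
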